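\documentclass[a4paper,11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the existence of periodic points\\ with real and simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bezerra and Moreira: near a diffeomorphism with a transverse homoclinic intersection, in any dimension and for any $1\leq r\leq\infty$, having a periodic point with real and simple spectrum is a $C^1$-open and $C^r$-dense property. We make the last perturbation after the periodic orbit has been chosen, and define it by a formula that makes the derivative at the period triangular. The argument needs no dominated splitting, graph transform or eigenvalue estimate, and it does not use Sternberg's theorem.
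\end{abstract}

\section{Introduction}

Many constructions in smooth dynamics start from a saddle whose eigenvalues are real and have distinct absolute values. Non-real eigenvalues at a given saddle survive small perturbations. When the saddle has a transverse homoclinic orbit, however, there are infinitely many other periodic orbits nearby, and one can look for the desired spectrum among them.

In the $C^1$ topology this goes back to Bonatti, D\'iaz and Pujals \cite{BDP}; see also \cite[Proposition 2.3]{ABCDW}. Their method rests on Franks' lemma, which changes the derivative at every point of a long orbit and is not available for $r>1$.

In \cite{BV}, Bonatti and Viana treat dominated linear cocycles over hyperbolic shifts. They rotate a complex eigenspace and follow the rotation numbers of periodic orbits that shadow a homoclinic loop. In \cite{BRV}, Bessa, Rocha and Varandas adapt this argument to $C^r$ diffeomorphisms of three-dimensional manifolds.

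In \cite{BM}, Bezerra and Moreira prove the result for every dimension and every $r$. Using Sternberg's linearization theorem, they obtain periodic points $p_n$ whose derivatives at the period have the form $L_nT^n$, with $L_n\to L$. Most of their work goes into locating the eigenvalues of these products. Under a recursive list of generic conditions on $L$, they split off blocks of size one or two by repeated graph transforms, control the errors through all the stages, and finish with polar decompositions and the density of a torus rotation.

Our aim is to show that these eigenvalues need not be located at all. The point $p_n$ stays at a definite distance from the rest of its orbit. So a $C^r$-small perturbation can keep the orbit and multiply the derivative by any matrix near the identity, with ``near'' independent of $n$. One Gaussian elimination then gives an explicit matrix $S_n$ near the identity such that $S_nL_nT^n$ is conjugate to a triangular matrix, and the spectrum is read off the diagonal. We also replace Sternberg's theorem by a finite Taylor expansion and a cut-off.

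From \cite{BM} we keep the non-resonance condition, the orbits $p_n$ in linear coordinates and the use of a torus rotation, but we use none of its results. The other ingredients also have precedents. Perturbing the derivative inside a ball of fixed size is \cite[Lemma 3.1]{BRV}. Adjusting a homoclinic transition so that subspaces become invariant is an idea from the $C^1$ theory \cite{BDP,ABCDW}. Conjugating a triangular factor by powers of a diagonal matrix is Wilkinson's device for the QR algorithm \cite{Wi}. The Taylor expansion is Poincar\'e's normal form \cite[Chapter 5]{Ar}, and the equation defining $p_n$ is in Shilnikov's cross form \cite{Sh}. Our contribution is Proposition \ref{prop} and the observation that it suffices.

Section \ref{sec:results} states the theorem and Section \ref{sec:matrices} fixes the matrix notation. Section \ref{sec:reduction} reduces the problem to Proposition \ref{prop}. The theorem is deduced in Section \ref{sec:proof}, and the proposition is proved in Section \ref{sec:prop}.

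\section{Definitions and statement of the result}\label{sec:results}

Throughout, $M$ is a smooth compact manifold of dimension $d\geq 2$, and $\diff^r(M)$ is its space of $C^r$ diffeomorphisms. A periodic point $x$ of $f$, of period $\tau$, has \emph{real and simple spectrum} when the $d$ eigenvalues of $df^\tau(x)$ are real, with pairwise distinct absolute values. A hyperbolic periodic point $p$ has a \emph{transverse homoclinic intersection} when the stable and unstable manifolds of its orbit meet transversely at a point outside that orbit.

\begin{theorem}[Bezerra--Moreira]\label{thm}
Let $1\leq r\leq\infty$ and $f\in\diff^r(M)$. Suppose that $p$ is a hyperbolic periodic point of $f$ with a transverse homoclinic intersection, and let $U_p$ be an open neighborhood of $p$. Then $f$ has a $C^1$-open neighborhood $\mathcal U(f)\subset\diff^r(M)$ containing a $C^1$-open and $C^r$-dense subset $\mathcal R$ such that each $g\in\mathcal R$ has a hyperbolic periodic point in $U_p$ with real and simple spectrum.
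\end{theorem}

Besides calculus, linear algebra and Baire's theorem, we use three textbook facts.
\begin{itemize}
\item $C^\infty$ diffeomorphisms are dense in $\diff^r(M)$, and a smooth map that is $C^1$-close to the identity is a diffeomorphism \cite[Chapter 2]{Hi}.
\item Hyperbolic periodic points and their transverse homoclinic intersections persist, and vary continuously, under $C^1$-small perturbations \cite{KH}.
\item Kronecker's theorem: if $1,\theta_1,\dots,\theta_c$ are linearly independent over $\Q$, then every point of $\R^c/\Z^c$ is the limit of $n(\theta_1,\dots,\theta_c)$ along some sequence of integers $n\to+\infty$ \cite[Section 1.4]{KH}.
\end{itemize}

\section{Notation and non-resonant matrices}\label{sec:matrices}

A matrix $T\in\GL_d(\R)$ is \emph{non-resonant} if its eigenvalues $\lambda_1,\dots,\lambda_d$, listed with multiplicity, satisfy
\[
\lambda^\nu:=\lambda_1^{\nu_1}\cdots\lambda_d^{\nu_d}\neq1\qquad\text{for all }\nu\in\Z^d\setminus\{0\}.
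\]
Such matrices are dense. Indeed, for fixed $\nu\ne0$, the product of $\lambda^\nu-1$ over all orderings of the eigenvalues is a rational function of $T$. It is nonzero at a diagonal matrix whose entries are distinct primes. Its zero set is therefore nowhere dense, and Baire's theorem applies.

Let $T$ be non-resonant. Its eigenvalues are simple. Since $|\lambda_i|^2=\lambda_i\overline{\lambda_i}$, none has absolute value $1$, and two of them have the same absolute value only if they are conjugate. So in a suitable basis $T$ is block diagonal, with blocks of size one or two, and
\begin{equation}\label{eq:RD}
T=RD=DR.
\end{equation}
Here $D$ is diagonal, with real entries $\mu_1,\dots,\mu_d$. These are equal within each block, and their absolute values decrease strictly from each block to the next. The matrix $R$ is a \emph{block rotation}: it is $1$ on the blocks of size one and a rotation on the blocks of size two.

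Let $2\pi\theta_1,\dots,2\pi\theta_c$ be the angles of $R$, and let $\zeta_j$ be the eigenvalue of $T$ with argument $2\pi\theta_j$ in the corresponding block. A nontrivial integer relation $\sum_j\nu_j\theta_j\in\Z$ would give the resonance $\prod_j(\zeta_j/\overline{\zeta_j})^{\nu_j}=1$. Hence, by Kronecker's theorem,
\begin{equation}\label{eq:kronecker}
\text{every block rotation is the limit of $R^n$ along some sequence $n\to+\infty$.}
\end{equation}

Grouping the expanding and the contracting blocks, we also write $\R^d=E^u\times E^s$ and $T(u,s)=(T_uu,T_ss)$. In the Euclidean norm, $\norm{T_u^{-1}}<1$ and $\norm{T_s}<1$.

\section{Reduction to a matrix problem}\label{sec:reduction}

In this section $k\geq1$ is a fixed integer and $f$ is a $C^\infty$ diffeomorphism. We assume that $f$ has a hyperbolic periodic point $p$, of period $\ell$, with a transverse homoclinic intersection, and that $p$ lies in a given open set $U_p$.

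All our perturbations are of one kind. Fix a smooth function $\chi$ on $\R^d$, equal to $1$ near $0$ and supported in the open unit ball. Working in a chart, let $\psi$ be a smooth map defined near a point $x$ and fixing it. Put
\[
h(z)=z+\chi\Big(\frac{z-x}{\delta}\Big)\big(\psi(z)-z\big)
\]
on the ball $B(x,\delta)$, and let $h$ be the identity on the rest of $M$. By the Leibniz rule, $h$ tends to the identity in the $C^k$ topology in each of the following cases.
\begin{itemize}
\item[(A)] The radius $\delta$ is fixed, $\psi(z)=x+S(z-x)$, and the matrix $S$ tends to $I$. The convergence is uniform in $x$ as long as $B(x,\delta)$ stays in a fixed compact part of the chart.
\item[(B)] The map $\psi(z)=z+O(|z-x|^{k+1})$ is fixed and $\delta\to0$. Here the derivatives of $h(z)-z$ of order $j\leq k$ are $O(\delta^{k+1-j})$.
\end{itemize}
In both cases $g=f\circ h$ is eventually a smooth diffeomorphism, and it tends to $f$ in the $C^k$ topology. If $x$ has period $\tau$ and $B(x,\delta)$ contains no other point of its orbit, then this orbit is also an orbit of $g$, and
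\begin{equation}\label{eq:return}
g^\tau=f^\tau\circ\psi\quad\text{near }x.
\end{equation}

We now proceed in four steps. The first two change $f$ by arbitrarily $C^k$-small amounts, so $p$ remains hyperbolic and keeps a transverse homoclinic intersection. The last two do not change $f$.

\paragraph{1. Non-resonance.} Applying (A) at $p$ replaces $df^\ell(p)$ by $df^\ell(p)S$, for any $S$ near $I$. So we may assume that $T=df^\ell(p)$ is non-resonant. Take a chart centered at $p$ in which $T$ has the form \eqref{eq:RD}.

\paragraph{2. Linear coordinates.} Suppose that $f^\ell(z)=Tz+Q(z)+O(|z|^{j+1})$, where $Q$ is a homogeneous polynomial map of degree $j\geq2$. A change of coordinates $z\mapsto z+P(z)$, with $P$ homogeneous of degree $j$, replaces $Q$ by $Q-(T\circ P-P\circ T)$. In a complex eigenbasis $(e_i)$ of $T$, the operator $P\mapsto T\circ P-P\circ T$ multiplies the monomial $z^\alpha e_i$ by $\lambda_i-\lambda^\alpha$, which is nonzero by non-resonance. The operator is thus invertible, and $Q$ can be removed.

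Doing this for $j=2,\dots,k$ gives a chart in which $f^\ell(z)=Tz+O(|z|^{k+1})$. Now apply (B) at $p$ with $\psi=f^{-\ell}\circ T$. By \eqref{eq:return}, we may assume that $f^\ell=T$ near $p$.

\paragraph{3. The periodic points.} Let $V\subset U_p$ be a product of open balls of $E^u$ and $E^s$ centered at $0$, with closure inside the chart. Take it so small that $f^\ell=T$ on $V$ and $f^i(V)\cap V=\varnothing$ for $0<i<\ell$. The homoclinic orbit contains points
\[
q_1=(0,s_0)\in V,\qquad q_2=(u_0,0)\in V,\qquad\text{with }s_0\neq0\text{ and }f^b(q_2)=q_1
\]
for some $b\geq1$. Put $L=df^b(q_2)$. Transversality means that $L(E^u)\oplus E^s=\R^d$.

Consider the equation
\[
f^b(u,Ys)-(Xu,s)=0,
\]
whose unknown is $(u,s)$ and whose parameters are linear maps $X$ of $E^u$ and $Y$ of $E^s$. For $X=0$, $Y=0$ it has the solution $(u_0,s_0)$. The derivative there with respect to the unknown is $(\dot u,\dot s)\mapsto L(\dot u,0)-(0,\dot s)$, which is invertible by transversality. Take $X=T_u^{-n}$ and $Y=T_s^n$, both of which tend to $0$. For all large $n$, the implicit function theorem gives solutions $(u_n,s_n)\in V$ converging to $(u_0,s_0)$.

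Let $p_n=(T_u^{-n}u_n,s_n)$, so that $p_n\to q_1$. Then
\[
f^{j\ell}(p_n)=(T_u^{j-n}u_n,\,T_s^js_n)\in V\qquad\text{for }0\leq j\leq n.
\]
The last of these points tends to $q_2$, and the equation says that $f^b$ sends it to $p_n$. Hence $p_n$ is fixed by $f^{\tau_n}$, where $\tau_n=n\ell+b$, and
\begin{equation}\label{eq:product}
df^{\tau_n}(p_n)=L_nT^n,\qquad\text{where }L_n=df^b\big(f^{n\ell}(p_n)\big)\to L.
\end{equation}

\paragraph{4. Isolation.} There is $\delta>0$ such that, for all large $n$, the ball $B(p_n,\delta)$ lies in $V$ and contains none of the points $f^t(p_n)$ with $0<t<\tau_n$. Since $p_n\to q_1\in V$, this follows from three observations.
\begin{itemize}
\item If $t=j\ell$ with $1\leq j\leq n$, then $|f^t(p_n)-p_n|\geq(1-\norm{T_s})|s_n|$, and $s_n\to s_0\neq0$.
\item If $t=j\ell+i$ with $0\leq j<n$ and $0<i<\ell$, then $f^t(p_n)\in f^i(V)$, which is disjoint from $V$.
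\item If $t=n\ell+i$ with $0<i<b$, then $f^t(p_n)\to f^i(q_2)$. These finitely many limits differ from $q_1=f^b(q_2)$, because $q_2$ is not periodic.
\end{itemize}
In particular, $\tau_n$ is the period of $p_n$.

\medskip
By Step 4 we may use (A) at $p_n$ with a radius independent of $n$. What remains is the following statement about matrices, in which $L$ is an arbitrary invertible matrix.

\begin{proposition}\label{prop}
Let $T\in\GL_d(\R)$ be non-resonant, let $L_n\to L$ in $\GL_d(\R)$, and let $\varepsilon>0$. For infinitely many $n$ there is a matrix $S_n\in\GL_d(\R)$ with $\norm{S_n-I}<\varepsilon$ such that the eigenvalues of $S_nL_nT^n$ are real, with absolute values different from each other and from $1$.
\end{proposition}

\section{Proof of the theorem}\label{sec:proof}

Let $\mathcal U(f)$ be a $C^1$-open neighborhood of $f$ in which every diffeomorphism has a hyperbolic periodic point in $U_p$ with a transverse homoclinic intersection. Let $\mathcal R$ be the set of $g\in\mathcal U(f)$ that have a hyperbolic periodic point in $U_p$ with real and simple spectrum. Hyperbolic periodic points persist, and having real eigenvalues with distinct absolute values is an open condition on real matrices. So $\mathcal R$ is $C^1$-open.

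For density, let $\mathcal W\subset\mathcal U(f)$ be nonempty and $C^r$-open. For some finite $k\ge1$, it contains a nonempty $C^k$-open subset $\mathcal W'$ of $\diff^\infty(M)$. If $r$ is finite we take $k=r$; if $r=\infty$ we use that the $C^k$ topologies generate the $C^\infty$ topology. Section \ref{sec:reduction} provides $f_1\in\mathcal W'$, a radius $\delta>0$ and periodic points $p_n\in U_p$ of $f_1$ that satisfy \eqref{eq:product} and Step 4.

By (A), there is $\varepsilon>0$, independent of $n$, such that the perturbation $g=f_1\circ h$ with center $p_n$, radius $\delta$ and matrix $S$ lies in $\mathcal W'$ whenever $\norm{S-I}<\varepsilon$. Take a large $n$ and $S=S_n$ as in Proposition \ref{prop}. By \eqref{eq:return} and \eqref{eq:product}, the point $p_n$ has period $\tau_n$ for $g$, and
\[
dg^{\tau_n}(p_n)=L_nT^nS_n=S_n^{-1}\,(S_nL_nT^n)\,S_n.
\]
Thus $p_n$ is hyperbolic for $g$, with real and simple spectrum, and $g\in\mathcal R\cap\mathcal W$. \qed

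\section{Proof of Proposition \ref{prop}}\label{sec:prop}

Use a basis in which $T=RD$ as in \eqref{eq:RD}. By Gaussian elimination, every matrix with nonzero leading principal minors is a product $NU$ of an invertible lower triangular matrix $N$ and an invertible upper triangular matrix $U$. Such matrices are dense, so we can choose $N$ and $U$ with
\begin{equation}\label{eq:LU}
\norm{NUL^{-1}-I}<\varepsilon.
\end{equation}

The $(i,j)$ entry of $D^nND^{-n}$ is $(\mu_i/\mu_j)^nN_{ij}$. It is zero above the diagonal, constant inside the blocks, and tends to zero below the blocks. So $D^nND^{-n}$ converges to the block diagonal part $N_0$ of $N$, which is invertible. Rotating the first column of each $2\times2$ block onto the first axis, we find a block rotation $K$ such that $W=KN_0$ is upper triangular. From now on, let $n\to+\infty$ along a sequence for which $R^n\to K$, as \eqref{eq:kronecker} allows. Then
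\begin{equation}\label{eq:limit}
T^nND^{-n}=R^n\,(D^nND^{-n})\longrightarrow W.
\end{equation}
The matrix $W$ does not depend on $U$. So, after a small change of the diagonal of $U$ that preserves \eqref{eq:LU}, the nonzero numbers $c_i=U_{ii}W_{ii}$ have distinct absolute values.

Define $S_n$ by
\begin{equation}\label{eq:S}
S_nL_nT^n=N\,(UWD^n)\,N^{-1}.
\end{equation}
By \eqref{eq:limit},
\[
S_n=NU\,W\,(T^nND^{-n})^{-1}\,L_n^{-1}\longrightarrow NUL^{-1},
\]
so $\norm{S_n-I}<\varepsilon$ for large $n$ in our sequence. The matrix $UWD^n$ is upper triangular. Hence, by \eqref{eq:S}, the eigenvalues of $S_nL_nT^n$ are the real numbers $c_i\mu_i^n$. For $i\neq j$, either $|\mu_i|\neq|\mu_j|$, or else $|\mu_i|=|\mu_j|$ and $|c_i|\neq|c_j|$. Also $|\mu_i|\neq1$ for every $i$. So for large $n$ the numbers $|c_i\mu_i^n|$ differ from each other and from $1$. \qed

\begin{remark}
Formula \eqref{eq:S} has a geometric meaning. A real matrix has real spectrum exactly when it preserves a complete flag. Let $\mathcal F_0$ be the standard flag and $\mathcal F=N\mathcal F_0$. By \eqref{eq:limit}, the passage $T^n$ near the saddle takes $\mathcal F$ close to $\mathcal F_0$. By \eqref{eq:LU}, the homoclinic excursion $L_n$ takes $\mathcal F_0$ close to $NU\mathcal F_0=\mathcal F$. So $\mathcal F$ almost returns to itself along the periodic orbit, and $S_n$ closes the gap.
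\end{remark}

\end{document}
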